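# Closed geodesics on orbifolds through polygons in the frame bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main theorems of Guruprasad and Haefliger on closed geodesics of compact Riemannian orbifolds. The orbifold of free loops is replaced by an open subset of $F^N\times O(n)$, where $F$ is the frame bundle. The existence theorem then follows from a gradient flow on a compact set. The multiplicity theorem follows from a symmetry argument that uses neither Bott's iteration formulas nor the results of Gromoll–Meyer and Grove–Tanaka.

## 1. Summary of the results

Let $Q$ be a compact connected Riemannian orbifold of dimension $n\ge1$, with underlying space $|Q|$. Fundamental groups are meant in the orbifold sense. The following two theorems are due to Guruprasad and Haefliger [11]. The first is proved in 5.1.

**Theorem.** *The orbifold $Q$ carries a closed geodesic of positive length if*

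1. *$Q$ is not developable, or*
2. *$\pi_1(Q)$ is finite or contains an element of infinite order.*

The second is proved in 5.2.

**Theorem.** *If $Q$ is simply connected and the algebra $H^*(|Q|;\mathbb Q)$ is not generated by one element, then $Q$ carries infinitely many closed geodesics of positive length with distinct images in $|Q|$.*

The proofs in [11] construct Banach and Hilbert orbifolds of loops, determine their homotopy type, and use the Palais–Smale condition. We consider instead geodesic polygons $\gamma$ in the closed manifold $F$ with $\gamma(1)=g\gamma(0)$, and treat $g\in O(n)$ as one more variable. Varying $g$ forces the critical points of the energy to be horizontal, so that they are closed geodesics of $Q$. Since $O(n)$ is compact, so are the sublevel sets we use.

For the second theorem one must control the iterates of a closed geodesic. In [11] this is deduced from the work of Grove and Tanaka [10]. Here the iterates are indexed by the elements $h$ of a group, and for a well chosen central element $z$ the local invariants of $h$ depend, up to a shift, only on the subgroup $\langle h,z\rangle$. There are only finitely many such subgroups.

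Several ingredients come from earlier work.

- The path between two kinds of loops of length zero in 5.1, and the group and tube attached to a geodesic in section 4, are ideas of [11].
- Broken geodesics are used as in Milnor [16]. The sweep of a sphere by loops is that of Birkhoff and Lyusternik–Fet [15]. Restriction to the fixed set of a symmetry goes back to Gromoll–Meyer [8].
- Paths closed up to an isometry appear in Grove [9] and, as orbifold loops, in [14].
- Frame bundles were used by Alexandrino–Javaloyes [1], who also gave a short proof for elements of infinite order, and by Amann–Lange–Radeschi [2] for based loops.
- Closest to our setting are Asselle and Schmäschke [3]. They find geodesics closed up to a locally free action with an infinite dimensional functional, which satisfies the Palais–Smale condition up to gauge transformations.

Developable orbifolds with infinite torsion fundamental group remain outside the first theorem; see Lange–Zwickler [13] for results on them.

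Section 2 fixes notation and section 3 introduces the polygons. **The first theorem needs only these two sections and 5.1.** Section 4 serves the second theorem, for which we also use general properties of the Conley index and the rational homotopy theorem of Vigué-Poirrier and Sullivan.

## 2. Basic definitions

### 2.1. The frame bundle

Put $G=O(n)$. The orthonormal frames of $Q$ form a closed manifold $F$, on which $G$ acts on the left with quotient $|Q|$. The stabilizers $G_u$ are the isotropy groups of $Q$, and their orders are bounded by compactness. We give $F$ the usual invariant metric for which $F\to Q$ is a Riemannian submersion.

A geodesic of $F$ orthogonal to one orbit is orthogonal to every orbit it meets, and is called *horizontal*. Horizontal geodesics project to geodesics of $Q$ with the same speed.

### 2.2. The classifying space

Let $B=(EG\times F)/G$. We use the following standard facts ([12], [4, III.$\mathcal G$], [2, §2]).

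- One has $\pi_1(Q)=\pi_1(B)$. The map $B\to|Q|$ is surjective on $\pi_1$ and bijective on rational homology. Its fibre over $Gu$ is $EG/G_u$, with fundamental group $G_u$.
- The isotropy groups of the universal covering of $Q$ are the kernels of the maps $G_u\to\pi_1(B)$. If these kernels are trivial, then $Q=M/\pi_1(Q)$ for a simply connected Riemannian manifold $M$, so $Q$ is developable.

### 2.3. Twisted paths

A *twisted path* is a pair $(\gamma,g)$ with $\gamma:[0,1]\to F$ continuous, $g\in G$ and $\gamma(1)=g\gamma(0)$. These pairs form a space $\mathcal P$, on which $G$ acts by $b(\gamma,g)=(b\gamma,bgb^{-1})$. The *constant* twisted paths are the pairs $(u,g)$ with $g\in G_u$.

A *twisted geodesic* is a twisted path such that $\gamma$ is a nonconstant horizontal geodesic and $\dot\gamma(1)=g\dot\gamma(0)$. It projects to a closed geodesic of $Q$ of positive length.

Lift a loop of $B$ to a path $(e,\gamma)$ in the principal bundle $EG\times F$. Its end points differ by a unique $g\in G$, so we obtain a twisted path $(\gamma,g)$. Homotopies of loops lift to paths in $\mathcal P$. Conversely, since $EG$ is contractible, a path in $\mathcal P$ starting at $(\gamma,g)$ comes from a free homotopy of the loop. Constant twisted paths correspond to loops in the fibres $EG/G_u$.

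## 3. A finite dimensional loop space

In this section $F$ may be any closed Riemannian manifold and $G$ any compact Lie group of isometries. Let $r$ be the injectivity radius of $F$.

### 3.1. Polygons

Let $X_N$ be the set of twisted paths whose restriction to each interval $[i/N,(i+1)/N]$ is a geodesic of length $<r$. Write $u_i=\gamma(i/N)$, so that $u_N=gu_0$. The coordinates $(u_0,\dots,u_{N-1},g)$ identify $X_N$ with an open subset of $F^N\times G$. The energy
$$E=\int_0^1|\dot\gamma|^2dt=N\sum_{i=0}^{N-1}d(u_i,u_{i+1})^2$$
is smooth and $G$-invariant. The set $X_N^a=\{E\le a\}$ is compact when $a<Nr^2$.

**3.1.1. Lemma.** *The critical points of $E$ are the constant twisted paths and the twisted geodesics lying in $X_N$.*

*Proof.* Vary $u_i$ by a vector $w_i$, and $g$ by $\exp(\epsilon\zeta)g$ with $\zeta\in\operatorname{Lie}(G)$. The first variation formula gives
$$\tfrac12dE=\sum_{0<i<N}\langle\dot\gamma(\tfrac iN-)-\dot\gamma(\tfrac iN+),w_i\rangle+\langle g^{-1}\dot\gamma(1)-\dot\gamma(0),w_0\rangle+\langle\dot\gamma(1),\zeta\cdot u_N\rangle .$$
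The three terms vanish identically if and only if $\gamma$ has no corners, $\dot\gamma(1)=g\dot\gamma(0)$, and $\gamma$ is horizontal. $\square$

### 3.2. Deformations

**3.2.1. Lemma.** *Every compact set $P\subset\mathcal P$ can be deformed in $\mathcal P$ into some $X_{N_0}^a$, with the constant twisted paths staying fixed. If $P$ is $G$-invariant, the deformation is equivariant. Moreover $X_{N_0}^a\subset X_N^a$ for every multiple $N$ of $N_0$.*

*Proof.* Choose $N_0$ so that every path of $P$ maps every interval $[i/N_0,(i+1)/N_0]$ to a set of diameter $<r/2$. The polygon $\hat\gamma$ with vertices $\gamma(i/N_0)$ has energy at most $a=N_0^2r^2$, and $d(\gamma(t),\hat\gamma(t))<r$. Move $\gamma(t)$ to $\hat\gamma(t)$ along the minimizing geodesic, without changing $g$. The last assertion holds because subdividing the sides does not change the path. $\square$

**3.2.2. Proposition.** *Suppose that there is no twisted geodesic.*

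(i) *For every $\epsilon>0$, every compact subset of $\mathcal P$ can be deformed into the set of twisted paths of length $\le\epsilon$, with the constant ones staying fixed.*

(ii) *Every twisted path can be joined in $\mathcal P$ to a constant one.*

*Proof.* By 3.2.1 we may start in $X_N^a$ with $0<a<Nr^2$. By 3.1.1, $E$ has no positive critical value. Hence the flow of $-\operatorname{grad}E$ carries the compact set $X_N^a$ into $\{E\le\epsilon^2\}$ in finite time, and it fixes $\{E=0\}$. This proves (i).

The set $X_N^a$ is a compact manifold with boundary $\{E=a\}$. On each of its components the minimum of $E$ is a critical value, hence is zero. This proves (ii). $\square$

## 4. Geometric equivalence of closed geodesics

We return to the frame bundle of $Q$.

### 4.1. The group of a periodic geodesic

For a horizontal geodesic $c:\mathbb R\to F$ of unit speed, consider the group
$$\Gamma=\{h=(\ell_h,g_h)\in\mathbb R\times G:\ c(t+\ell_h)=g_hc(t)\text{ for all }t\}.$$
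It is closed, and it is discrete because $(b,t)\mapsto bc(t)$ is an immersion. We call $c$ *periodic* if some $\ell_h$ is nonzero. Then $\ell$ maps $\Gamma$ onto $\tau\mathbb Z$ for some $\tau>0$, with finite kernel $\Gamma_0$.

A suitable power of an element with $\ell=\tau$ centralizes $\Gamma_0$, and so is central. For every central $z$ with $\ell_z>0$, the group $\Gamma/\langle z\rangle$ is finite.

For $h\in\Gamma$ with $\ell_h>0$, let $C_h$ be the set of twisted geodesics
$$\big(t\mapsto bc(s+\ell_ht),\ bg_hb^{-1}\big),\qquad b\in G,\ s\in\mathbb R.$$
It is compact and has energy $\ell_h^2$. The sets $C_h$, for all periodic $c$, are the orbits of $G\times\mathbb R$ on the set of twisted geodesics. Any two are therefore equal or disjoint.

**4.1.1. Lemma.** *If periodic geodesics $c,c_1$ have the same image in $|Q|$, then $c_1(t)=bc(s\pm t)$ for some $b$, $s$ and sign.*

*Proof.* Take nonzero $t_j\to0$ and write $c_1(t_j)=b_jc(s_j)$ with $0\le s_j\le\tau$. We may assume that $b_j$ converges and $s_j\to s$, so that $c_1(0)\in Gc(s)$. The vectors $t_j\dot c_1(0)$ and $(s_j-s)b_j\dot c(s)$ are normal to this orbit, have lengths tending to zero, and have the same exponential. They coincide for large $j$, and then $\dot c_1(0)=\pm b_j\dot c(s)$. $\square$

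### 4.2. Local invariants

Let $f$ be a smooth function on a finite dimensional manifold, invariant under a compact Lie group $K$. An *isolated critical set* is a compact invariant set $C$ of critical points which is open in the critical set and on which $f$ is constant. For an invariant metric, $C/K$ is an isolated invariant set of the flow induced by $-\operatorname{grad}f$ on the quotient.

Let $\mathcal H^*(f,C/K)$ be the rational Čech cohomology of a Conley index pair for $C/K$. We use these standard properties [5, 6, 7, 17].

**(a)** It depends only on the germ of $f$ along $C$, and not on the metric. For trivial $K$ its total dimension is finite.

**(b)** For finite $K$ it is the invariant part of $\mathcal H^*(f,C)$. (Lift an index pair and use the transfer.)

**(c)** Suppose that $a$ is a regular value, that $\{f\le a\}$ is compact, and that the critical points in it form finitely many disjoint isolated critical sets $C_j$. Then
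$$\dim H^k(\{f\le a\}/K;\mathbb Q)\le\sum_j\dim\mathcal H^k(f,C_j/K).$$
If $C_j$ is the set of minima of $f$, then $\mathcal H^*(f,C_j/K)=\check H^*(C_j/K;\mathbb Q)$.

**4.2.1. Lemma.** *Let a circle $C$ be an isolated critical set of $f:W\to\mathbb R$, and let $Y\supset C$ be a submanifold. Let $\nu$ be a complement of $TY$ in $TW|_Y$ on which $df$ vanishes. Assume that along $C$ the Hessian is nondegenerate on $\nu$, of index $\lambda$, with orientable negative bundle. Then $C$ is an isolated critical set of $f|_Y$, and*
$$\mathcal H^k(f,C)\cong\mathcal H^{k-\lambda}(f|_Y,C).$$

*Proof.* Critical points of $f|_Y$ are critical for $f$, which gives the first assertion. By the Morse lemma with parameters, a neighbourhood of $C$ can be identified with one in $\nu=\nu^+\oplus\nu^-$ so that
$$f(y,v)=f(y)+|v^+|^2-|v^-|^2.$$
Take a metric built from metric connections on $\nu^\pm$. The flow covers that of $f|_Y$, contracts $\nu^+$ and expands $\nu^-$. An index pair for $f$ is therefore given by the product of the two disc bundles over an index pair for $f|_Y$, with the boundary of the negative discs added to the exit set. Apply the Thom isomorphism. $\square$

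### 4.3. Reduction to a tube

Fix a periodic geodesic $c$. Let $T$ be the $n$-manifold of pairs $(t,w)$, where $w$ is a vector at $c(t)$ of length $<\rho$, orthogonal to $\dot c(t)$ and to the orbit. The group $\Gamma$ acts properly on $T$ by $h(t,w)=(t+\ell_h,g_hw)$. For small $\rho$ the map
$$\Theta:G\times T\to F,\qquad \Theta(b,(t,w))=b\exp w,$$
is a local diffeomorphism. Indeed it is one along $w=0$, and $c$ is periodic.

Pull back the metric to $G\times T$, and give $T$ the metric for which $G\times T\to T$ is a Riemannian submersion. An element $\kappa\in\Gamma$ acts on $G\times T$ by $(b,x)\mapsto(g_\kappa bg_\kappa^{-1},\kappa x)$, and $\Theta$ turns this action into that of $g_\kappa$. Thus $\Gamma$ acts by isometries on $G\times T$ and on $T$. The *axis* $t\mapsto(t,0)$ is a unit speed geodesic of $T$.

Fix an integer $p$ so large that segments of the axis of length $\delta=\tau/p$ contain no pair of conjugate points. Consider broken geodesics $x:\mathbb R\to T$, with breaks in $\delta\mathbb Z$, that are close to one of the curves $t\mapsto(s+t,0)$. The latter curves form a line $L$, and everything below concerns germs along $L$. The group $\Gamma$ acts on these broken geodesics by
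$$(\kappa*x)(t)=\kappa\,x(t-\ell_\kappa),$$
fixing $L$ pointwise.

For $\ell_h>0$, let $Y_h$ be the fixed set of $h$. It is a manifold, with the vertices in one period as coordinates. Let $f(x)$ be the mean value of $|\dot x|^2$. If $A\subset\Gamma$ is an abelian subgroup containing $h$, its fixed set $Y_A$ is a submanifold of $Y_h$, because $A/\langle h\rangle$ is finite. The pair $(Y_A,f)$ depends only on $A$.

Let $z\in\Gamma$ be central with $\ell_z>0$. It also acts on these manifolds by $x\mapsto z\circ x$. This second action is free, preserves $f$, commutes with $*$ and translates $L$. A bar will denote the quotient by this action of $z^2$. In particular $\bar L$ is a circle.

**4.3.1. Proposition.** *Let $N$ be a multiple of $\ell_h/\delta$ with $\ell_h^2<Nr^2$, and suppose that $C_h$ is an isolated critical set in $X_N$. Then $\bar L$ is an isolated critical set in $\bar Y_h$, and*
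$$\dim\mathcal H^k(E,C_h/G)\le\dim\mathcal H^k(f|_{\bar Y_h},\bar L).$$

*Proof.* Let $W$ be the manifold of broken geodesics $v:[0,\ell_h]\to G\times T$, with breaks at multiples of $\ell_h/N$, such that
$$v(0)=(1,x),\qquad v(\ell_h)=(b,hx)\qquad\text{for some }x\in T,\ b\in G.$$
We take them close to the curves $t\mapsto(1,(s+t,0))$, which form a copy of $L$. Define
$$\Psi(v)=\big(t\mapsto\Theta v(\ell_ht),\ bg_h\big)\in X_N.$$
In vertex coordinates, $(b',v)\mapsto b'\Psi(v)$ is a local diffeomorphism $G\times W\to X_N$, since $\Theta$ is one.

The centralizer $Z$ of $h$ in $\Gamma$ acts on $W$, and $\Psi(\kappa v)=g_\kappa\Psi(v)$. Its diagonal action on $G\times W$ is free and proper. We obtain a local diffeomorphism $G\times_ZW\to X_N$, which maps the compact set $G\times_ZL$ onto $C_h$.

This map is injective on $G\times_ZL$. Indeed, if $b'c(s+t)=c(s'+t)$ for all $t$ and $b'g_hb'^{-1}=g_h$, then $(s'-s,b')\in Z$. It is therefore a diffeomorphism near $G\times_ZL$. So near $C_h/G$, the space $X_N/G$ is the quotient of $\bar W$ by the finite group $Z/\langle z^2\rangle$. By (a) and (b),
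$$\dim\mathcal H^k(E,C_h/G)\le\dim\mathcal H^k(E\Psi|_{\bar W},\bar L).$$

Write $v_T$ for the $T$-component of $v$. Recording $v_T$ at the multiples of $\delta$ defines a submersion $\pi:W\to Y_h$. Horizontal lifting from $(1,x(0))$ is a section of $\pi$, by which we regard $Y_h$ as a submanifold of $W$. Both maps commute with $z$. We have
$$\ell_h^{-1}E\Psi(v)=\int_0^{\ell_h}|\dot v_T|^2dt+\int_0^{\ell_h}|\dot v^{\rm vert}|^2dt .$$
On $Y_h$ this gives $E\Psi=\ell_h^2f$. Along $Y_h$ both integrals have zero derivative on $\nu=\ker d\pi$. For the first, this is because $v_T$ is geodesic between the fixed vertices. For the second, it is because the integral is at its minimum $0$.

Now let $V\in\nu$ be a variation field at a point $v\in L$. The second variation of the first integral is positive unless $V_T=0$, by the choice of $\delta$. That of the second integral is nonnegative.

If $V_T=0$, then $V(t)=\zeta(t)\cdot v(t)$ with $\zeta(t)\in\operatorname{Lie}(G)$ and $\zeta(0)=0$. The second variation of the second integral is then $2\int|\dot\zeta\cdot v|^2dt$, which is positive unless $V=0$. So the Hessian is positive definite on $\nu$, and 4.2.1 applies to $\bar Y_h\subset\bar W$ with $\lambda=0$. $\square$

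### 4.4. The iterates

The group $\Gamma$ acts by $*$ on the $2n$-dimensional space $\mathcal J$ of Jacobi fields along the axis. Among the central elements with $\ell_z>0$, **choose $z$ so that its fixed space $\mathcal J^z$ has maximal dimension.**

**4.4.1. Proposition.** *There are constants $\alpha,\beta\ge0$, depending only on $c$, with the following property. If $\ell_h>0$ and $\bar L$ is an isolated critical set in $\bar Y_h$, then $\mathcal H^*(f|_{\bar Y_h},\bar L)$ has total dimension at most $\beta$, and it vanishes in the degrees $k$ with $|k-\alpha\ell_h|>\beta$.*

*Proof.* Since $\Gamma/\langle z\rangle$ is finite, $h^m=z^{m'}$ for some $m,m'>0$. Maximality gives
$$\mathcal J^h\subset\mathcal J^{z^{m'}}=\mathcal J^z. \tag{1}$$

Put $A=\langle h,z\rangle$. The diffeomorphism $\sigma(x)=z*x$ of $Y_h$ has finite order, preserves $f$, and has fixed set $Y_A$. The image $\nu$ of $d\sigma-1$ along $Y_A$ is a complement of $TY_A$. By invariance, $df$ vanishes on $\nu$, and along $L$ the spaces $\nu$ and $TY_A$ are orthogonal for the Hessian.

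At each point of $L$, the tangent space of $Y_h$ consists of the $h$-invariant broken Jacobi fields, and the Hessian is a positive multiple of the index form. Its kernel consists of the unbroken fields, so it is $\mathcal J^h$. By (1) this kernel is tangent to $Y_A$. Hence the Hessian is nondegenerate on $\nu$.

Its index on $\nu$ is $i(h)-i(A)$, where $i(h)$ and $i(A)$ are the indices of $f$ on $Y_h$ and on $Y_A$ at the point $s=0$ of $L$. The negative bundle on $\bar L$ is orientable, being pulled back by the double covering $\bar L\to L/\langle z\rangle$. By 4.2.1,
$$\mathcal H^k(f|_{\bar Y_h},\bar L)\cong\mathcal H^{k-i(h)+i(A)}(f|_{\bar Y_A},\bar L).$$
Only finitely many subgroups $A$ contain $z$. By (a), it remains to show that $i(h)-\alpha\ell_h$ is bounded for some $\alpha\ge0$.

Let $j(m)$ be the index of the index form on the broken Jacobi fields along $[0,m\tau]$ that vanish at both ends. Requiring a field to vanish at one vertex imposes $n$ linear conditions. Also, $\Gamma$ translates the axis by every multiple of $\tau$. Therefore
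$$0\le i(h)-j(\ell_h/\tau)\le n,\qquad 0\le j(m+m')-j(m)-j(m')\le n .$$
Thus $j$ is superadditive and $j+n$ is subadditive. By Fekete's lemma,
$$\sup_m\frac{j(m)}m=\inf_m\frac{j(m)+n}m .$$
Calling this number $\alpha\tau$, we obtain $|i(h)-\alpha\ell_h|\le n$. $\square$

## 5. Existence of geodesics

### 5.1. At least one closed geodesic

The first theorem of section 1 is the contrapositive of the following statement.

**5.1.1. Theorem.** *If $Q$ has no closed geodesic of positive length, then $Q$ is developable and $\pi_1(Q)$ is an infinite torsion group.*

*Proof.* There is no twisted geodesic, so 3.2.2 applies.

*$Q$ is developable.* Nontrivial elements of stabilizers are orthogonal matrices of bounded order. Hence there is $\eta>0$ such that they all satisfy $\|g-1\|>\eta$ in the operator norm. By compactness there is $\epsilon>0$ such that
$$d(u,gu)>\epsilon\quad\text{whenever } u\in F\text{ and }\|g-1\|=\eta. \tag{2}$$

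Suppose that some $g\ne1$ lies in the kernel of $G_u\to\pi_1(B)$. A null-homotopy lifts to a path $(\gamma_s,g_s)$ in $\mathcal P$ from $(u,g)$ to $(u,1)$. By 3.2.2(i) we may assume that every $\gamma_s$ has length at most $\epsilon$. Then $d(\gamma_s(0),g_s\gamma_s(0))\le\epsilon$ for all $s$. But $\|g_s-1\|=\eta$ for some $s$, which contradicts (2). So all the kernels are trivial, and $Q=M/\pi_1(Q)$ as in 2.2.

*$\pi_1(Q)$ is a torsion group.* By 3.2.2(ii) and 2.3, every loop of $B$ is freely homotopic to a loop in a fibre $EG/G_u$. Such a fibre has finite fundamental group.

*$\pi_1(Q)$ is infinite.* Otherwise $M$ is a closed manifold without nonconstant closed geodesics. Apply 3.2.2(i) to $M$ and the trivial group.

For $k\ge2$, a map $S^k\to M$ is a family of loops parametrized by the disc $D^{k-1}$, the loops over $\partial D^{k-1}$ being constant. Deform it until all the loops are shorter than the injectivity radius. Then contract each loop to its initial point along minimizing geodesics. The resulting map factors through $D^{k-1}$, so it is null-homotopic. Hence all homotopy groups of $M$ vanish, which contradicts $H_n(M;\mathbb Z/2)\neq0$. $\square$

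### 5.2. Infinitely many closed geodesics

Write $\Lambda$ for the space of continuous free loops, and $b_k$ for rational Betti numbers. We recall three facts of rational homotopy theory.

- A map of simply connected spaces that is bijective on rational homology induces a map of free loop spaces with the same property (by the Serre spectral sequence [18]).
- The free loop space of a simply connected finite complex has finite Betti numbers [18].
- If the rational cohomology algebra of such a complex is not generated by one element, these Betti numbers are unbounded [19].

The space $|Q|$ is a finite complex. When $Q$ is simply connected, so are $B$ and $|Q|$, by 2.2. The second theorem of section 1 is therefore a consequence of the next statement.

**5.2.1. Theorem.** *Let $Q$ be simply connected, and suppose that its closed geodesics of positive length have only finitely many images in $|Q|$. Then the numbers $b_k(\Lambda|Q|)$ are bounded.*

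*Proof.* Fix $k$. The map $\Lambda B\to\Lambda|Q|$ is bijective on rational homology. So there are a finite complex $S$ and a map $S\to\Lambda B$ such that $H_k(S;\mathbb Q)\to H_k(\Lambda|Q|;\mathbb Q)$ is onto.

The pull-back of the bundle $EG\times F\to B$ to $S\times[0,1]$ is isomorphic to $P\times[0,1]$, where $P$ is a principal $G$-bundle over $S$. As in 2.3, this gives an equivariant map from the compact space $P$ to $\mathcal P$. Deform it by 3.2.1 and divide by $G$. We find that $S\to\Lambda|Q|$ factors up to homotopy through $X_N^a/G$, for every large $a$ and every multiple $N$ of some $N_0$. Hence
$$b_k(\Lambda|Q|)\le b_k(X_N^a/G). \tag{3}$$

By 4.1.1, finitely many periodic geodesics $c$ suffice to produce all the sets $C_h$. For each of them fix $\delta,z,\alpha,\beta$ as in section 4. Only finitely many pairs $(c,h)$ satisfy $0<\ell_h\le\sqrt a$.

Take $a$ different from all the numbers $\ell_h^2$. Then take $N>a/r^2$ divisible by $N_0$ and by the finitely many integers $\ell_h/\delta$ belonging to these pairs. By 3.1.1, $a$ is a regular value, and the critical set in $X_N^a$ is the disjoint union of $X_N^0$ and finitely many sets $C_h$. These sets are compact, so each is an isolated critical set.

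We now apply 4.2(c), assuming that $k$ exceeds $\dim F$ and all the constants $\beta$.

- The set $X_N^0/G$ is closed in the orbifold $(F\times G)/G$, which has dimension $\dim F$. It contributes nothing in degree $k$.
- By 4.3.1 and 4.4.1, a set $C_h$ contributes at most $\beta$, and contributes only if $|k-\alpha\ell_h|\le\beta$.
- If $\alpha=0$, no $h$ satisfies this inequality. If $\alpha>0$, at most $|\Gamma_0|\,(1+2\beta/(\alpha\tau))$ elements $h$ satisfy it.

Summing over the finitely many $c$, we bound $b_k(X_N^a/G)$ by a constant independent of $k$, $a$ and $N$. By (3), the numbers $b_k(\Lambda|Q|)$ are bounded for large $k$. The remaining ones are finite. $\square$
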